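\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
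\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Non-commutative Euler systems and Selmer groups]{On non-commutative Euler systems\\ and Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-commutative Euler systems of Burns and Sano control Selmer groups over non-abelian Galois extensions of number fields. Under mild hypotheses, and with no assumption of large image, every such system of the natural rank is a multiple of a system obtained from reduced determinants. The multiplier is unique, lies in a localised Whitehead order and has poles only at local Euler factors. We deduce annihilation theorems over non-abelian group rings, bounds on non-commutative Fitting invariants and one divisibility in the main conjecture for each Artin twist.
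\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $K$ a number field and $T$ a $p$-adic representation of the absolute Galois group of $K$. The method of Thaine, Kolyvagin and Rubin \cite{Ru1,Ru2} shows that an Euler system for $T$ controls Selmer groups over abelian extensions of $K$. Our purpose is to prove a corresponding theorem for extensions with arbitrary Galois group.

The language for such a theorem is due to Burns and Sano. In \cite{BS1} they attach to a finite group $G$ a `Whitehead order' $\xi(\ZZ_p[G])$, and construct Fitting invariants, `reduced Rubin lattices' and `reduced determinants' over it. In \cite{BS2,BS3} they define non-commutative Euler systems as norm-compatible families in these lattices, and obtain examples from the reduced determinants of Galois cohomology. These examples control cohomology by construction. The force of the classical theory, however, is that \emph{every} Euler system does so, and we know of no earlier result of this kind for non-abelian extensions. There are two obstacles. Kolyvagin's argument uses a Galois element whose coinvariants have rank one, and an Artin twist of $T$ need not have such an element. Moreover, the Whitehead order does not in general act on the cohomology groups.

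To describe our results, let $\Lambda$ be the cyclotomic Iwasawa algebra of $K$ and $R$ the completion of its localisation at $p$. In \S\ref{sec es} we attach to an Euler system $c$, of the rank determined by the archimedean places, a $\Lambda$-adic system $\bc$. We also fix a system $\ve$ that comes from reduced determinants. Theorem \ref{thm A} then gives a unique equality
\[ \bc=\alpha\cdot\ve\qquad\text{with}\qquad \alpha\in{\varprojlim}_F\,\xi(R[\Gal(F/K)]).\]
It also classifies all $\Lambda$-adic systems: they correspond to the elements $\alpha$ whose poles are bounded by the Euler factors at the bad primes away from $p$. Such poles can occur (Example \ref{ex pole}).

The arithmetic consequences are collected in Theorem \ref{thm B}. For a finite Galois extension $F/K$ with group $G$, the values of $c_F$ annihilate the dual of the $p$-strict Selmer group over $F$ after multiplication by an ideal of denominators that depends only on $G$. This ideal is trivial if $p$ is prime to the order of $[G,G]$. For $T=\ZZ_p(1)$ this is a non-abelian form of the theorem of Thaine and Rubin on class groups. We further bound non-commutative Fitting invariants, prove one divisibility in the main conjecture for each Artin twist, and propagate the equality of Iwasawa invariants through non-abelian $p$-extensions. We assume neither the weak Leopoldt conjecture nor the vanishing of any $\mu$-invariant.

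For commutative coefficients, the question whether all Euler systems arise from determinants goes back to \cite{BS0}. It is studied in \cite{BSS,Da,BBDS,BB}, and the recent preprint \cite{Rig} shows, under suitable hypotheses, that the module of Euler systems is free of rank one. The work closest to ours in method is that of Xu \cite{Xu}, which builds on work of Fan and Wan and of OpenAI (see \cite[\S1.7]{Xu}). Xu bounds the $\mu$-invariant when the residual representation is absolutely irreducible, and uses Rubin's theorem, with its hypothesis on the image, at the other primes of $\Lambda$. The use of generic Bockstein maps at tame primes is found in these works, and in characteristic $p$ our \S\ref{sec heights} is a variant of \cite[\S4]{Xu}.

Our proof runs as follows. In \S\ref{sec heights} we choose auxiliary primes whose height pairings form a $1$-generic matrix in the sense of Eisenbud \cite{Ei}. We patch the corresponding tame deformations with an ultrafilter (compare \cite{Sw}). After patching, the values of $\ve$ generate an ideal of grade at least two in a power series ring over the Whitehead order. The ratio $\bc/\ve$ is therefore regular, as in the theorem of Hartogs. This step uses only the values of the systems, which is why it applies to non-commutative coefficients. It is carried out at the prime $p$ in \S\ref{sec p} and at the other primes of $\Lambda$ in \S\ref{sec zero}. Selmer groups are treated in \S\ref{sec selmer}.

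We note two limitations. First, we construct no new Euler system related to $L$-values, so we prove no new case of a special value conjecture. Second, our bounds at finite level involve a `polarised' Whitehead order. It contains $\xi(\ZZ_p[G])$, and becomes the Whitehead order of $R[G]$ after extension of scalars, but it can be larger than $\xi(\ZZ_p[G])$.

\section{Polarised Whitehead orders}\label{sec alg}

Throughout, $p$ is odd and $\cO$ is the valuation ring of a finite extension of $\QQ_p$, with uniformiser $\pi$ and residue field $k$. Let $\Gamma\cong\ZZ_p$ have topological generator $\gamma$ and set $\Lambda:=\cO[[\Gamma]]$. Let $R$ be the completion of $\Lambda_{(\pi)}$. It is a discrete valuation ring with infinite residue field $k((\gamma-1))$, and
\begin{equation}\label{eq R} R\cap\Lambda[1/p]=\Lambda,\qquad {\bigcap}_j(\Lambda+p^jR)=\Lambda.\end{equation}
For a finite extension $\cO'$ of $\cO$ we use the corresponding notation $\pi'$, $k'$, $\Lambda'$, $R'$. The centre of a ring $A$ is $\zeta(A)$, and $\Nrd$ is the reduced norm. Matrices act on row vectors.

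\subsection{Definition and first properties}

Let $G$ be a finite group. For each absolutely irreducible $p$-adic character $\chi$ of $G$ we fix a representation over some $\cO'$ that affords $\chi$. A subscript $\chi$ denotes base change of a module, matrix or central element along this representation. Thus $\Nrd(Y)_\chi=\det(Y_\chi)$. The Whitehead order $\xi(\cO[G])$ is the $\cO$-span of the reduced norms of all square matrices over $\cO[G]$ \cite[\S3.1]{BS1}, and $\xi(R[G])$ is defined in the same way.

\begin{definition}
The `polarised Whitehead order' $\Xi(G)$ is the $\cO$-span of the coefficients of the polynomials $\Nrd(Y)$, where $Y$ runs over all square matrices over $\cO[G][X_1,X_2,\dots]$. We set $\Xi_\Lambda(G):=\Lambda\otimes_\cO\Xi(G)$, $\Xi_R(G):=R\otimes_\cO\Xi(G)$ and
\[ \fd(G):=\{w\in\zeta(\cO[G]): w\cdot\Xi(G)\subseteq\cO[G]\}.\]
\end{definition}

\begin{lemma}\label{lem Xi}\
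\begin{itemize}
\item[(i)] $\Xi(G)$ is an $\cO$-order in $\zeta(\cO[G][1/p])$ that contains $\xi(\cO[G])$. Matrices over $\Lambda[G]$ and $R[G]$ have reduced norms in $\Xi_\Lambda(G)$ and $\Xi_R(G)$ respectively.
\item[(ii)] A surjection $G'\to G$ induces a surjection $\Xi(G')\to\Xi(G)$. If $\Delta$ is abelian, then $\Xi(G\times\Delta)\subseteq\Xi(G)[\Delta]$.
\item[(iii)] Let $U\subseteq R$ have infinite image in $R/\pi$. A polynomial over $\Xi_R(G)[1/p]$ that maps $U^m$ into $\Xi_R(G)$ has coefficients in $\Xi_R(G)$. In particular, $\Xi_R(G)=\xi(R[G])$.
\item[(iv)] $\fd(G)$ contains $|G|$. If $p\nmid|[G,G]|$, then $\Xi(G)=\fd(G)=\zeta(\cO[G])$.
\item[(v)] An element of $\Xi_R(G)$, respectively $R[G]$, whose $\chi$-components are all defined over $\Lambda'[1/p]$ lies in $\Xi_\Lambda(G)$, respectively $\Lambda[G]$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients in question are integral over $\cO$. A product of two of them is a coefficient for a block diagonal matrix in disjoint sets of variables. The rest of (i) and (ii) follows by lifting matrices and specialising variables. Claim (iii) follows from Lagrange interpolation at points with distinct residues. For (iv), note that $|G|$ multiplies any maximal order containing $\cO[G]$ into $\cO[G]$, and that $\cO[G]$ is a product of matrix rings over commutative rings if $p\nmid|[G,G]|$ (see \cite[Exam.~3.4]{BS1}). Claim (v) follows from Fourier inversion and (\ref{eq R}).
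\end{proof}

\subsection{Reduced exterior powers as spaces of functions}

Let $\cA$ be $\cO[G]$ or $\Lambda[G]$, with total quotient ring $A$, and let $H$ be a finitely generated $\cA$-module. An `$r$-form' on $H$ is a function $\Hom_\cA(H,\cA^r)\to\zeta(A)$ that is a $\zeta(A)$-linear combination of the functions
\[ \vp\mapsto\Nrd(\vp\circ\iota),\qquad \iota\in\Hom_\cA(\cA^r,H).\]
The $\chi$-component of an $r$-form is an element of the $r\chi(1)$-th exterior power of the vector space spanned by $H_\chi$. By \cite[Lem.~4.10, Lem.~4.16, Rem.~4.18]{BS1}, the reduced Rubin lattice ${\bigcap}^r_{\cO[G]}H$ identifies with the module of $r$-forms that take values in $\xi(\cO[G])$.

Forms can be pushed forward along maps of modules, and also along maps that are linear with respect to a surjection of groups $G'\to G$. To do so one maps each $\iota$ forward and projects the coefficients.

\begin{lemma}\label{lem forms}
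Let $\partial$ be a $(d+r)\times d$ matrix over $\cA$, with kernel $H\subseteq\cA^{d+r}$. Regard $(d+r)\times r$ matrices $\vp$ as maps $H\to\cA^r$.
\begin{itemize}
\item[(i)] There is a unique $r$-form $\ve_\partial$ on $H$ with $\ve_\partial(\vp)=\Nrd(\partial\,|\,\vp)$. Its $\chi$-component is non-zero if and only if $\cok(\partial_\chi)$ is torsion. Every $r$-form $c$ on $H$ satisfies
\begin{equation}\label{eq cross} c(\vp)\,\ve_\partial(\vp')=c(\vp')\,\ve_\partial(\vp).\end{equation}
\item[(ii)] If $\cA=\cO[G]$, then every $\vp\in\Hom_\cA(H,\cA^r)$ is given by a matrix. If $\cA=\Lambda[G]$, then $\pi^N\vp$ and $(\gamma-1)^N\vp$ are given by matrices for large $N$. In this case a form has all its values in $\Xi_\Lambda(G)$ if its values on matrices lie there.
\end{itemize}
\end{lemma}

\begin{proof}
If $\cok(\partial_\chi)$ is torsion, then $H_\chi$ has rank $r\chi(1)$ and $\vp\mapsto\det(\partial_\chi\,|\,\vp_\chi)$ spans its top exterior power. Otherwise this function is zero. This proves (i).

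The obstruction to extending $\vp$ lies in ${\rm Ext}^2_\cA(\cok\partial,\cA^r)$. This group can be computed over $\cO$, respectively $\Lambda$, so it is zero, respectively finite. Since $c(s\vp)=\Nrd(s)^rc(\vp)$ for $s\in\Lambda$, and $\Nrd(\gamma-1)$ is a unit of $\Xi_R(G)$, the last claim follows from (\ref{eq R}).
\end{proof}

\section{Non-commutative Euler systems}\label{sec es}

\subsection{Galois cohomology}

\subsubsection{}
Let $K$ be a number field, $K_\infty$ its cyclotomic $\ZZ_p$-extension and $\Gamma=\Gal(K_\infty/K)$. Let $T$ be a non-zero free $\cO$-module of finite rank with a continuous action of $G_K$. We assume that $T$ is unramified outside a finite set $S$ that contains the places above $p$ and $\infty$. For a representation $M$ we write $M^\dagger$ for the Tate twist of its linear dual, and we set
\[ r(M):={\sum}_{v\mid\infty}{\rm rank}\,H^0(K_v,M^\dagger),\qquad r:=r(T).\]
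We fix a Galois extension $\cK/K$ and assume the following throughout.

\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(a)] $\cK$ contains the maximal abelian pro-$p$ extension of $K$, and all archimedean places split in $\cK$.
\item[(b)] $H^0(\cK,T/\pi)=0$.
\item[(c)] If $K$ is totally real, then $T/\pi$ has no composition factor on which all complex conjugations act trivially.
\item[(d)] $T[1/p]$ is semisimple.
\end{itemize}
\end{hypothesis}

Condition (d) is used only in \S\ref{sec zero}. Condition (c) is used through the following consequence. If $V$ is a representation of $\Gal(\cK/K)$ over some $k'$, then
\begin{equation}\label{eq pos} r(M)>0\quad\text{for every composition factor $M$ of $V\otimes_\cO T$.}\end{equation}
This is clear if $K$ has a complex place. Otherwise the closed normal subgroup generated by complex conjugations acts trivially on $V$, and by (c) and Clifford's theorem it has no trivial composition factor in $T/\pi$. It therefore acts non-trivially on $M$.

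\subsubsection{}
Let $\Omega$ be the set of finite Galois extensions of $K$ in $\cK$. For $F\in\Omega$ let $\cG_F:=\Gal(F/K)$, and let $S(F)$ consist of $S$ and the places that ramify in $F$. We set
\[ \bA_F:=\Lambda[\cG_F],\qquad \bT_F:=\bA_F\otimes_\cO T,\qquad T_F:=\bT_F/(\gamma-1).\]
Here $g\in G_K$ acts by $a\otimes t\mapsto a[g]^{-1}\otimes gt$, with $[g]$ the image of $g$ in $\cG_F\times\Gamma$. The module $\bT_F$ is defined over the subring $\cA_F:=\cO[[\Gal(FK_\infty/K)]]$ of $\bA_F$.

For a finite set of places $\Sigma\supseteq S$, let $G_\Sigma$ be the Galois group of the maximal extension of $K$ that is unramified outside $\Sigma$. For $v\notin S(F)$, with arithmetic Frobenius $\Fr_v$, we set
\[ \bP_v:=\Nrd(1-\Fr_v\mid\bT_F(-1)),\qquad P_v:=\Nrd(1-\Fr_v\mid T_F(-1)).\]
The image of $\Fr_v$ in $\Gamma$ is transcendental over $k$ as an element of $R/\pi$. Hence $1-\Fr_v$ is invertible on $R\otimes_\Lambda\bT_F(-1)$, and $\bP_v$ is a unit of $\Xi_R(\cG_F)$.

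A `presentation' for $(F,\Sigma)$ is a complex $\partial:\bA_F^{d+r}\to\bA_F^d$ in degrees one and two, with $d\ge1$, together with a quasi-isomorphism to $\RG(G_\Sigma,\bT_F)$. If $\Sigma=S(F)$, then we speak of a presentation for $F$.

\begin{lemma}\label{lem pres}
Let $F\in\Omega$ and $\Sigma\supseteq S(F)$.
\begin{itemize}
\item[(i)] If the $\cO[\cG_F]$-module $H^2(G_\Sigma,T_F)$ can be generated by $d$ elements, then there is a presentation of size $(d+r)\times d$ that is defined over $\cA_F$.
\item[(ii)] The forms $\ve_\partial$ of two presentations differ by a factor in $\Nrd(\bA_F^\times)$.
\item[(iii)] The module $\bH_F:=H^1(G_\Sigma,\bT_F)$ is independent of $\Sigma$. Adding a place $v$ to $\Sigma$ multiplies $\ve_\partial$ by $\bP_v$, up to $\Nrd(\bA_F^\times)$, and increases the number of generators of $H^2$ by at most ${\rm rank}(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
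The complex $\RG(G_\Sigma,\cA_F\otimes T)$ is perfect and commutes with base change \cite[Prop.~1.6.5]{FK}. Modulo the radical of $\cA_F$ it has cohomology only in degrees one and two, by Hypothesis \ref{hyp}(b) and because ${\rm cd}_p\,G_\Sigma\le2$. It is therefore represented by $P\to\cA_F^d$ with $P$ projective. The Euler characteristic formula, applied to each twist of $T$, shows that $\cO[\cG_F]\otimes P$ spans a free $\cO[\cG_F][1/p]$-module of rank $d+r$. So $P$ is free, by Swan's theorem \cite[Th.~32.1]{CR} and Nakayama's lemma. This proves (i).

The forms in (ii) differ by the reduced norm of the torsion of a homotopy equivalence. This torsion lies in $K_1(\bA_F)$, which is a quotient of $\bA_F^\times$ since $\bA_F$ is semilocal.

Finally, the cone of inflation from $\Sigma$ to $\Sigma\cup\{v\}$ is the injective map $1-\Fr_v$ on $\bT_F(-1)$, placed in degrees one and two. This gives a block triangular presentation for $\Sigma\cup\{v\}$, and (iii) follows.
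\end{proof}

\subsection{Euler systems}

For $F\subseteq F'$ we write $\Cor$ for the push-forward of forms along the maps on cohomology induced by $T_{F'}\to T_F$ and $\bT_{F'}\to\bT_F$. The first of the following notions is that of Burns and Sano, in rank $r$.

\begin{definition}
An `Euler system' is a family of elements $c_F\in{\bigcap}^r_{\cO[\cG_F]}H^1(G_{S(F)},T_F)$, for $F\in\Omega$, such that for all $F\subseteq F'$ one has
\[ \Cor(c_{F'})=\Bigl({\prod}_{v\in S(F')\setminus S(F)}P_v\Bigr)c_F\]
as forms on $H^1(G_{S(F')},T_F)$. A `$\Lambda$-adic Euler system' is a family of $r$-forms $\bc_F$ on $\bH_F$, with values in $\Xi_\Lambda(\cG_F)$, that satisfies these relations with $\bP_v$ in place of $P_v$.
\end{definition}

\begin{proposition}\label{prop pass}
Each Euler system $c$ gives rise to a $\Lambda$-adic Euler system $\bc$ with the following property. For a presentation for $F$ that is defined over $\cA_F$, and a matrix $\vp$ over $\bA_F$, the image of $\bc_F(\vp)$ under $\gamma\mapsto1$ is the value of $c_F$ on the image of $\vp$.
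\end{proposition}

\begin{proof}
Fix such a presentation $\partial$ and set $G:=\cG_F$. Let $K_n$ be the $n$-th layer of $K_\infty$, with group $\Gamma_n$. Then $\partial$ specialises to a model of the cohomology of $T_{FK_n}$. The subgroup $\cG_{FK_n}$ generates $G\times\Gamma_n$ together with the central subgroup $\Gamma_n$. So irreducible characters of $G\times\Gamma_n$ stay irreducible on $\cG_{FK_n}$, and $\xi(\cO[\cG_{FK_n}])\subseteq\Xi(G)[\Gamma_n]$. For a matrix $\vp$ over $\cA_F$ the elements $c_{FK_n}(\vp)$ therefore have a limit $\bc_F(\vp)\in\Xi_\Lambda(G)$.

Fix $\chi$. Modulo each maximal ideal of $\Lambda'[1/p]$, the image of $\cA_F$ is Zariski dense in the $\chi(1)\times\chi(1)$ matrices. Hence, as $\vp$ varies over $\cA_F$, the vectors of maximal minors of $\vp_\chi$ generate the whole free $\Lambda'[1/p]$-module in which they lie. Write each standard basis vector as a combination of them, and form the same combination of the $\bc_F(\vp)_\chi$. The results are the coordinates of an element of $\bigwedge^{r\chi(1)}\Lambda'[1/p]^{(d+r)\chi(1)}$. At each character $\eta$ of each $\Gamma_n$ this element specialises to the $\chi\eta$-component of $c_{FK_n}$.

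A non-zero element of $\Lambda'[1/p]$ vanishes at only finitely many $\eta$. It follows that the element just constructed has the values $\bc_F(\vp)_\chi$, and that its contraction with each column of $\partial_\chi$ is zero. So $\bc_F$ extends to an $r$-form on $\bH_F$. These forms are independent of $\partial$ and satisfy the norm relations, because this is true after specialisation at almost all $\eta$.

It remains to check integrality. A matrix over $\bA_F$ has the form $\sum s_i\vp_i$, with $s_i\in\Lambda$ and $\vp_i$ defined over $\cA_F$. The polynomial $\bc_F(\sum X_i\vp_i)$ has coefficients in $\Xi_\Lambda(G)[1/p]$. It takes values in $\Xi_\Lambda(G)$ when the $X_i$ lie in the subring $\cO[[\Gal(FK_\infty/F)]]$ of $\Lambda\cap\cA_F$. By Lemma \ref{lem Xi}(iii) and (\ref{eq R}) its coefficients lie in $\Xi_\Lambda(G)$. Now apply Lemma \ref{lem forms}(ii).
\end{proof}

We call a $\Lambda$-adic Euler system $\ve$ `determinantal' if each $\ve_F$ equals $\ve_\partial$ for some presentation $\partial$ for $F$. The next construction is the $\Lambda$-adic version of that of Burns and Sano.

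\begin{lemma}
Determinantal systems exist.
\end{lemma}

\begin{proof}
Take a cofinal chain $F_1\subseteq F_2\subseteq\cdots$ in $\Omega$, and suppose that $\ve_{F_i}$ has been chosen. By Lemma \ref{lem pres}, the form of any presentation for $F_{i+1}$ satisfies the required relation up to the reduced norm of a unit of $\bA_{F_i}$. This unit lifts to the semilocal ring $\bA_{F_{i+1}}$, so we can remove it by changing the basis in degree two. The norm relations then define $\ve_F$ for all other $F$. The values lie in $\Xi_\Lambda(\cG_F)$ by Lemma \ref{lem forms}(ii).
\end{proof}

We fix a determinantal system $\ve$. From now on each presentation for $F$ is obtained from Lemma \ref{lem pres}(i), and its basis in degree two is then adjusted so that $\ve_F=\ve_\partial$.

\subsection{Statement of the main results}

We call a finite place `tame' if it does not divide $p$. For $F\in\Omega$ we set
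\[ \bL_F:={\bigoplus}_{v\in S(F)\ \text{tame}}H^2(K_v,\bT_F),\qquad L_F:=\bL_F/(\gamma-1)={\bigoplus}_{v\in S(F)\ \text{tame}}H^2(K_v,T_F).\]
The module $\bL_F$ is finitely generated over $\cO$. Since the $p$-adic places are omitted, Poitou--Tate duality shows that $H^2(G_{S(F)},\bT_F)\to\bL_F$ is surjective. Let $E_{F,\chi}\in\Lambda'$ generate the characteristic ideal of $(\bL_F)_\chi$. Up to a unit it is the product of the Euler factors of the twist of $T$ by $\chi$ at the tame places in $S(F)$.

\begin{theorem}\label{thm A}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] For each $\Lambda$-adic Euler system $\bc$ there is a unique element $\alpha$ of $\varprojlim_{F\in\Omega}\xi(R[\cG_F])$ such that $\bc_F=\alpha_F\cdot\ve_F$ for all $F$.
\item[(ii)] An element $\alpha$ of this limit arises in this way if and only if $E_{F,\chi}\cdot\alpha_{F,\chi}\in\Lambda'$ for all $F\in\Omega$ and all irreducible characters $\chi$ of $\cG_F$.
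\end{itemize}
\end{theorem}

We write $(-)^\vee$ for the Pontryagin dual. Let $\Sel_F$ be the group of classes in $H^1(F,T^\vee(1))$ that are unramified at all tame places and trivial at all $p$-adic places. We set
\[ \bH^i(\chi):=H^i(G_{S(F)},(\bT_F)_\chi),\qquad \bX(\chi):=\ker\bigl(\bH^2(\chi)\to(\bL_F)_\chi\bigr).\]
Let $\ind(\bc_{F,\chi})$ be the smallest principal fractional ideal of $\Lambda'$ that contains the values of $\bc_{F,\chi}$ on all $\Lambda'$-linear maps $\bH^1(\chi)\to(\Lambda')^{r\chi(1)}$. Non-commutative Fitting invariants are those of \cite[\S3.4]{BS1}.

\begin{theorem}\label{thm B}
Assume Hypothesis \ref{hyp}. Let $c$ be an Euler system and $\bc$ the associated $\Lambda$-adic system. Fix $F\in\Omega$, set $G:=\cG_F$ and let $I(c_F)$ be the set of values of $c_F$.
\begin{itemize}
\item[(i)] $\fd(G)\cdot I(c_F)$ is contained in $\zeta(\cO[G])$ and annihilates $\Sel_F^\vee$.
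\item[(ii)] $\Fit^0_{\cO[G]}(L_F)\cdot I(c_F)\subseteq\Xi(G)\cdot\Fit^0_{\cO[G]}(H^2(G_{S(F)},T_F))$.
\item[(iii)] If $\bc_{F,\chi}\ne0$, then $\bH^2(\chi)$ is a torsion $\Lambda'$-module and $\ind(\bc_{F,\chi})\subseteq\ch(\bX(\chi))$.
\item[(iv)] Suppose that $\cO=\ZZ_p$, that $G$ is a $p$-group, that $\bc_K\neq0$ and that $\ind(\bc_K)=\ch(H^2(G_S,\bT_K))$. Then, for each $\chi$ with $\bH^2(\chi)$ torsion, the ideals $\ind(\bc_{F,\chi})$ and $\ch(\bH^2(\chi))$ have the same $\mu$- and $\lambda$-invariants. They are equal if $E_{F,\chi}$ is a unit.
\end{itemize}
\end{theorem}

\begin{example}
Let $K$ be totally real and let $\cK$ be its maximal totally real extension. Then Hypothesis \ref{hyp} holds for $T=\ZZ_p(1)$, in which case $\Sel_F^\vee=\ZZ_p\otimes{\rm Cl}(\cO_F[1/p])$. It also holds for the Tate module of any elliptic curve over $K$ whose $p$-torsion is irreducible. In that case $\Sel_F$ contains the fine Selmer group. In both cases $r=[K:\QQ]$.
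\end{example}

\begin{example}\label{ex pole}
The poles allowed in Theorem \ref{thm A}(ii) can occur. In the last example take $K=\QQ$, $p=7$, $T=\ZZ_p(1)$ and $S=\{p,\infty\}$. Let $\rho$ be the two-dimensional representation attached to the cubic field of discriminant $\ell=229$. The maximal ideals of $\cO'\otimes\Xi(\cG_F)$, for large $\cO'$, correspond to the Brauer characters of the reductions of the $\chi$. So there is an idempotent $e_F\in\Xi(\cG_F)$ that selects the characters with the same reduction as $\rho$. Since $p\nmid\ell^2-1$, inertia at $\ell$ acts on each of these through a reflection. Let $\tau,\phi\in G_{\QQ_\ell}$ lift a generator of tame inertia and Frobenius. Then
\[ \alpha_F:=e_F\cdot\Nrd\bigl(1-\tfrac12(1+\tau)\phi\mid\bT_F(-1)\bigr)^{-1}\]
satisfies the condition in Theorem \ref{thm A}(ii), and its $\rho$-component has a pole at $\gamma=1$.
\end{example}

\section{Tame height pairings}\label{sec heights}

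In this section we fix a finite set $\Sigma\supseteq S$ and a generator of $\ZZ_p(1)$. We use continuous cochains $C^\bullet$ and duality as in \cite{Ne}. For finite sets of places $\Sigma_1\subseteq\Sigma_2$, with $\Sigma\subseteq\Sigma_2$, the complex `with supports at $\Sigma_1$' is the mapping fibre of
\[ C^\bullet(G_{\Sigma_2},M)\to{\bigoplus}_{v\in\Sigma_1,\,v\nmid\infty}C^\bullet(K_v,M).\]
If $\Sigma_1=\Sigma_2$, then its cohomology is denoted by $H^i_c(G_{\Sigma_2},M)$. The pairings below are tame analogues of $p$-adic heights, of the kind introduced by Mazur and Tate \cite{MT}.

\subsection{Auxiliary primes}

\subsubsection{}
Let $J_n$ be the finite extension of $K(\mu_{p^n})$ that is cut out by the groups $H^1(G_\Sigma,\mu_{p^j})$ for $j\le n$. Let $N_n$ be the corresponding open normal subgroup of $G_\Sigma$. We set $J_\infty:=\bigcup_nJ_n$ and $N_\infty:=\bigcap_nN_n$. A prime $q\notin\Sigma$ has `level $n$' if it splits completely in $J_n$. We always fix a place of the algebraic closure above $q$, and hence an element $\Fr_q$ of $N_n$.

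For such a prime the localisation map at $q$ vanishes on $H^1(G_\Sigma,\mu_{p^n})$. By global duality \cite[Th.~2.3.4]{MR} there is therefore a character
\[ \theta_q:G_{\Sigma\cup\{q\}}\to\ZZ/p^n\]
that is trivial on the decomposition groups at $\Sigma$ and has any prescribed restriction to inertia at $q$. We choose it so that ${\rm inv}_q(\theta_q\cup w)=w(\Fr_q)$ for all unramified $w\in H^1(K_q,\mu_{p^n})$. It is then surjective on inertia at $q$.

\begin{lemma}\label{lem formula}
Let $\mathfrak{o}$ be $\cO'/p^n$ or a local field of characteristic $p$, and let $M$ be a finite free $\mathfrak{o}$-module with a continuous action of $G_\Sigma$. Let $q$ have level $n$. Let $x:G_\Sigma\to M$ be a cocycle with $x(\Fr_q)=(\Fr_q-1)b$ for some $b\in M$. Then there is a class $\beta\in H^2_c(G_\Sigma,M)$ with the following properties.
\begin{itemize}
\item[(i)] In the cohomology of $G_{\Sigma\cup\{q\}}$ with supports at $\Sigma$, its inflation is the class of $(\theta_q\cup x,0)$.
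\item[(ii)] If $y:G_\Sigma\to M^\dagger$ is a cocycle and $x\cup y=dz$ with $z\in C^1(G_\Sigma,\mathfrak{o}(1))$, then, up to a universal sign, the Poitou--Tate pairing of $\beta$ with $y$ is $z(\Fr_q)-\langle b,y(\Fr_q)\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The cochain $\theta_q\cup x$ restricts to zero at $\Sigma$ and to $d(-\theta_q\cup b)$ at $q$. With these trivialisations it defines a class in $H^2_c(G_{\Sigma\cup\{q\}},M)$. Let $\beta$ be its image in $H^2_c(G_\Sigma,M)$ under the map dual to inflation. The composite of this map with inflation forgets the supports at $q$, which gives (i).

We have $\theta_q\cup x\cup y=d(-\theta_q\cup z)$, and $\theta_q\cup z$ vanishes at $\Sigma$. So the pairing in (ii) is $\pm{\rm inv}_q(\theta_q\cup(z-b\cup y))$. Since $z-b\cup y$ is an unramified cocycle at $q$, the formula follows from the choice of $\theta_q$.
\end{proof}

\subsubsection{}\label{ss fields}
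Suppose that $\Sigma\supseteq S(F)$ and that $Q_n=\{q_1,\dots,q_m\}$ is a set of $m$ primes of level $n$. Let $F^{(n)}\in\Omega$ be the extension of $F$ that is cut out by the characters $\theta_{q_a}$. Then
\[ S(F^{(n)})=S(F)\cup Q_n,\qquad \cG_{F^{(n)}}=\cG_F\times\Delta_n,\qquad \Delta_n=(\ZZ/p^n)^m.\]
We write the standard generators of $\Delta_n$ as $1+t_1,\dots,1+t_m$. Modulo $(t)^2$ the differential of $C^\bullet(G_{\Sigma\cup Q_n},M[\Delta_n])$ is
\begin{equation}\label{eq bock} d-{\sum}_at_a\,(\theta_{q_a}\cup-).\end{equation}
If $m$ is fixed, then Lemma \ref{lem pres} and Nakayama's lemma give presentations $\partial_n$ for $F^{(n)}$ whose size is independent of $n$.

\subsection{Genericity}

Consider an $a\times b$ matrix of linear forms in $t_1,\dots,t_m$ over a field, with $a\ge b$. We call it `ample' if its $b\times b$ minors have no common non-constant factor. Equivalently, it has rank $b$ outside a subvariety of codimension at least two. By elimination theory, the failure of ampleness is expressed by the vanishing of universal polynomials in the coefficients. So ampleness is an open condition and is preserved by ultraproducts. By taking initial forms one also sees the following.
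\begin{equation}\label{eq ample}
\parbox{0.85\textwidth}{If a matrix of power series over a field has zero constant term and ample linear term, then its maximal minors have no common non-unit factor.}
\end{equation}

Let $\LL$ be a local field of residue characteristic $p$. If $\LL$ has characteristic $p$, let $N=N_n$ for some $n\geq1$. Otherwise let $N=N_\infty$. In both cases $N$ acts trivially on $\LL(1)$, and every cocycle $G_\Sigma\to\LL(1)$ vanishes on $N$.

Let $M$ be a representation of $G_\Sigma$ over $\LL$, and let $x$ and $y$ be cocycles with values in $M$ and $M^\dagger$ such that $x\cup y=dz$. For $g\in N$ with $g-1$ invertible on $M$ we set
\[ h_g(x,y):=z(g)-\langle(g-1)^{-1}x(g),y(g)\rangle.\]
This is continuous in $g$ and independent of the choice of $z$. It is unchanged by the substitutions $(x,z)\mapsto(x+da,z+a\cup y)$ and $(y,z)\mapsto(y+da',z-x\cup a')$. So it depends only on the classes of $x$ and $y$, and it is linear in each.

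\begin{proposition}\label{prop generic}
Let $M=\bigoplus_iM_i$ with each $M_i$ absolutely irreducible. Suppose that some $\sigma\in N$ acts on $M$ as a scalar $\lambda$ with $\lambda^2\ne1$. Let $U_i\subseteq H^1(G_\Sigma,M_i)$ and $U_i'\subseteq H^1(G_\Sigma,M_i^\dagger)$ be subspaces such that $\dim U_i>\dim U_i'$ and the cup product vanishes on $U_i\times U_i'$. Set $U:=\bigoplus U_i$ and $U':=\bigoplus U_i'$.

Then, for any $m>\dim U\cdot\dim U'$, there are $\tau_1,\dots,\tau_m\in N$, each acting on $M$ as $\lambda$, such that the matrix of $\sum_at_ah_{\tau_a}$ on $U\times U'$ is ample.
\end{proposition}

\begin{proof}
Let $N^0$ be the kernel of the action of $N$ on $M$. Take non-zero $x\in U_i$ and $y\in U_i'$, possibly after a finite extension of $\LL$. We first show that $h_{u\sigma}(x,y)\ne0$ for some $u\in N^0$.

The image of $\sigma$ in $G_\Sigma/N^0\subseteq G_\Sigma/N\times{\rm GL}(M)$ is central. It acts on $M$ and $M^\dagger$ as the scalars $\lambda$ and $\lambda^{-1}$, which differ from $1$. So $G_\Sigma/N^0$ has no cohomology in these modules, and $x$ and $y$ restrict to non-zero homomorphisms on $N^0$. The span of $\{(x(u),y(u)):u\in N^0\}$ is stable under $G_\Sigma$. Since $\lambda\neq\lambda^{-1}$, it is the direct sum of its two projections, and so it equals $M_i\oplus M_i^\dagger$.

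Choose the cocycles so that $x(\sigma)=0$ and $y(\sigma)=0$. Then for $u\in N^0$ one has
\[ h_{u\sigma}(x,y)=z(\sigma)+z(u)+(1-\lambda)^{-1}\langle x(u),y(u)\rangle.\]
Suppose that this is always zero. Taking $u=1$ gives $z(\sigma)=0$, so $z(u)=-(1-\lambda)^{-1}\langle x(u),y(u)\rangle$. We substitute this in the identity $z(u)+z(u')-z(uu')=\langle x(u),y(u')\rangle$ and obtain
\[ \lambda\langle x(u),y(u')\rangle+\langle x(u'),y(u)\rangle=0\qquad(u,u'\in N^0).\]
By bilinearity the pairing between $M_i$ and $M_i^\dagger$ is then zero, which is absurd.

Now choose $\tau_a\in N^0\sigma$ such that the forms $h_{\tau_a}$ span the same space as all the $h_{u\sigma}$. The matrix $h:=\sum t_ah_{\tau_a}$ is block diagonal, so it suffices to treat a block $U_i\times U_i'$ with $U_i'\ne0$. We work over an algebraic closure. By the first part, the linear map $t\mapsto h(-,y)$ onto the dual of $U_i$ is surjective for each non-zero $y\in U_i'$. The variety of pairs $(t,[y])$ with $h(-,y)=0$ therefore has dimension
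\[ (m-\dim U_i)+(\dim U_i'-1)\le m-2.\]
Its projection to $t$-space is the locus where the block fails to have full rank.
\end{proof}

\section{The proof of Theorem \ref{thm A}(i)}\label{sec p}

We fix a $\Lambda$-adic Euler system $\bc$ and a non-principal ultrafilter $\cU$ on the natural numbers. We also fix $F\in\Omega$ and set $G:=\cG_F$.

\subsection{The choice of primes}

Choose $\Sigma\supseteq S(F)$ such that the $\Sigma$-class group of $K$ is trivial. Choose $\cO'$ large enough that all characters of $G$ are realised over $\cO'$, and that all simple $k'[G]$-modules $V$ and all composition factors of the Galois modules $V\otimes_{\cO[G]}T_F$ are absolutely simple. Set $\LL:=R'/\pi'$. Let $M_i$ run over the composition factors of the Galois modules
\[ M_V:=\LL\otimes_{\Lambda'}(V\otimes_{\cO[G]}\bT_F).\]
They are the twists of the preceding factors by the inverse of the tautological character $G_K\to\Gamma\subset\LL^\times$.

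Every finite place has open decomposition group in $\Gamma$. So $M_i$ and $M_i^\dagger$ have no local invariants, and $H^2(K_v,M_i)=0$ for all $v$. By global duality, the dual of $H^2(G_\Sigma,M_i)$ is the space $U_i'$ of locally trivial classes in $H^1(G_\Sigma,M_i^\dagger)$. Set $U_i:=H^1(G_\Sigma,M_i)$. The cup product vanishes on $U_i\times U_i'$, because $H^2(G_\Sigma,\mu_p)$ injects into the sum of the local groups. By the Euler characteristic formula and (\ref{eq pos}) we have $\dim U_i-\dim U_i'=r(M_i)>0$.

For each $n$ the open subgroup $N_n$ contains an element that acts trivially on $T_F/\pi$ and has non-trivial image in $\Gamma$. So Proposition \ref{prop generic} applies, with $m$ independent of $n$. Since ampleness is open, Chebotarev's theorem allows us to replace the $\tau_a$ by the Frobenius elements of a set $Q_n$ of $m$ primes of level $n$. We use the notation of \S\ref{ss fields}.

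Adding primes to $\Sigma$ does not change the cohomology of $M_i$. A minimal model of $\RG(G_{\Sigma\cup Q_n},M_i[\Delta_n])$ over the local ring $\LL[\Delta_n]$ is therefore a $\dim U_i\times\dim U_i'$ matrix $D_{n,i}$ with zero constant term. By (\ref{eq bock}) and Lemma \ref{lem formula} its linear term is $\pm\sum_at_ah_{\Fr_{q_a}}$, which is ample.

\subsection{Patching}\label{ss patch}

Fix $j\ge1$. Let $(R/\pi^j)^*$ and $\LL^*$ be the ultrapowers with respect to $\cU$. The first is an artinian local ring and the second is a field. We set
\[ B:=(R/\pi^j)^*\otimes_\cO\Xi(G).\]
For fixed $l$ and large $n$ one has $(R/\pi^j)[\Delta_n]/(t)^l=(R/\pi^j)[t]/(t)^l$. So every sequence of elements of the rings $\Xi_R(G)[\Delta_n]$ has a limit in $B[[t]]$, and taking limits is a ring homomorphism. In the same way, sequences in the rings $\LL[\Delta_n]$ have limits in $\LL^*[[t]]$.

For a sequence $\vp=(\vp_n)$ of matrices over the rings $\bA_{F^{(n)}}$, Lemma \ref{lem Xi}(ii) allows us to define
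\[ e_\vp:=\lim\Nrd(\partial_n\,|\,\vp_n),\qquad c_\vp:=\lim\bc_{F^{(n)}}(\vp_n)\qquad\text{in }B[[t]].\]
Let $\fJ$ be the ideal generated by all the $e_\vp$.

\begin{proposition}\label{prop grade}
No prime ideal of $B[[t]]$ of height at most one contains $\fJ$. This remains true if one uses only constant sequences of matrices over $\cA_F$.
\end{proposition}

\begin{proof}
We may make the finite flat base change to $\cO'$. Modulo nilpotents the ring then becomes a product of copies of $\LL^*[[t]]$, and each projection is obtained from some character $\chi$. Let $\partial_V$ be the limit of the matrices $(\partial_n)_V$ over $\LL[\Delta_n]$. For constant $\vp$ the image of $e_\vp$ under this projection is
\begin{equation}\label{eq dec} {\prod}_V\det(\partial_V\,|\,\vp_V)^{d_{\chi,V}},\end{equation}
where the $d_{\chi,V}$ are the decomposition numbers. Let $\mathfrak{p}$ be a prime of $\LL^*[[t]]$ of height at most one.

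The cokernel of $(\partial_n)_V$ is $H^2(G_{\Sigma\cup Q_n},M_V[\Delta_n])$. Since $H^2$ is right exact, this module has a filtration whose graded pieces are quotients of the modules $\cok(D_{n,i})$, with $M_i$ running over the composition factors of $M_V$. Hence
\[ {\prod}_i\Fit(\cok D_{n,i})\subseteq\Fit(\cok(\partial_n)_V).\]
The matrices have fixed size, so this inclusion passes to the limit. The limits of the $D_{n,i}$ have ample linear terms. By (\ref{eq ample}) and unique factorisation, none of their Fitting ideals lies in $\mathfrak{p}$. So $\partial_V$ is surjective over the residue field of $\mathfrak{p}$.

The map $k'[G]\to{\rm End}_{k'}(V)$ is surjective. Each factor of (\ref{eq dec}) is therefore, modulo $\mathfrak{p}$, a non-zero polynomial in the coordinates of $\vp$, and so is their product. The image of $\cA_F$ spans $\LL[G]$ and is a module over the infinite ring $k[[\Gal(FK_\infty/F)]]$. It is thus Zariski dense, and (\ref{eq dec}) lies outside $\mathfrak{p}$ for some $\vp$ over $\cA_F$.
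\end{proof}

\subsection{Completion of the proof}

\subsubsection{}
The ring $B[[t]]$ is Cohen--Macaulay because $B$ is artinian. By Proposition \ref{prop grade}, the groups ${\rm Ext}^i(B[[t]]/\fJ,B[[t]])$ vanish for $i=0,1$. Thus $\fJ$ has zero annihilator, and every homomorphism $\fJ\to B[[t]]$ is multiplication by an element of $B[[t]]$.

By (\ref{eq cross}) we have $c_\vp e_{\vp'}=c_{\vp'}e_\vp$. So a relation $\sum a_\vp e_\vp=0$ implies that $\sum a_\vp c_\vp$ annihilates $\fJ$, and hence is zero. The assignment $e_\vp\mapsto c_\vp$ therefore extends to a homomorphism on $\fJ$. We obtain $X\in B[[t]]$ such that
\begin{equation}\label{eq X} c_\vp=X\cdot e_\vp\quad\text{for all sequences }\vp.\end{equation}

Represent the constant term of $X$ by elements $X_n$ of $\Xi_R(G)$. For $\cU$-almost all $n$, the image of $\bc_{F^{(n)}}(\vp)-X_n\ve_{F^{(n)}}(\vp)$ under $\Delta_n\to1$ is divisible by $\pi^j$ for \emph{every} matrix $\vp$. Indeed, a sequence of counterexamples would contradict (\ref{eq X}). Fix such an $n$. We apply the norm relations and Lemma \ref{lem forms}(ii), and recall that $\Nrd(\gamma-1)$ and the $\bP_q$ are units of $\Xi_R(G)$. This shows that all values of $\bc_F-X_n\ve_F$ lie in $\pi^j\Xi_R(G)$.

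The $r$-forms on $\bH_F$ constitute a finite-dimensional space of functions. So there are $\vp_1,\dots,\vp_s$ such that any $R[1/p]$-linear combination of forms that vanishes on them is zero. Since $j$ was arbitrary, the vector $(\bc_F(\vp_i))_i$ lies in the closure of the submodule $\Xi_R(G)\cdot(\ve_F(\vp_i))_i$ of $\Xi_R(G)^s$. This submodule is closed. Hence the set
\[ \mathcal{S}_F:=\{a\in\Xi_R(\cG_F):\bc_F=a\cdot\ve_F\}\]
is non-empty.

The norm relations show that the sets $\mathcal{S}_F$ form an inverse system. They are cosets of submodules of finitely generated $R$-modules, and such modules are linearly compact because $R$ is complete. So $\varprojlim_F\mathcal{S}_F$ is non-empty. In view of Lemma \ref{lem Xi}(iii), this proves the existence of $\alpha$.

For uniqueness, suppose that $\alpha\cdot\ve=0$. Then $\lim\alpha_{F^{(n)}}$ annihilates $\fJ$ and so is zero. Its constant term is the image of $\alpha_F$. Thus $\alpha_F$ is divisible by $\pi^j$ for every $j$, and $\alpha_F=0$. This proves Theorem \ref{thm A}(i). \qed

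\subsubsection{}
The same construction gives a congruence between characters of different degrees.

\begin{lemma}\label{lem cong}
Suppose that $\cO=\ZZ_p$, that $G$ is a $p$-group and that $\bc$ comes from an Euler system. Then $\alpha_{F,\chi}\equiv\alpha_K^{\chi(1)}$ modulo $\pi'R'$ for each $\chi$.
\end{lemma}

\begin{proof}
The only simple $k'[G]$-module is the trivial one. So the reduced norm $a$ of any matrix over $\Lambda[G\times\Delta_n]$ satisfies $a_\chi\equiv a_1^{\chi(1)}$ modulo $\pi'$. Since $\chi(1)$ is a power of $p$, this congruence is preserved by $\ZZ_p$-linear combinations and by limits. By the construction in Proposition \ref{prop pass}, it therefore holds for $\bc_{F^{(n)}}(\vp)$, as well as for $\ve_{F^{(n)}}(\vp)$, when $\vp$ is defined over $\cA_F$. With $X:=\lim\alpha_{F^{(n)}}$ we obtain
\[ \bigl(X_\chi-X_1^{\chi(1)}\bigr)\,(e_\vp)_1^{\chi(1)}=0\qquad\text{in }\LL^*[[t]].\]
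By Proposition \ref{prop grade} we can choose $\vp$ with $(e_\vp)_1\ne0$. Now cancel and set $t=0$.
\end{proof}

\section{The proof of Theorem \ref{thm A}(ii)}\label{sec zero}

Suppose first that $\alpha$ satisfies the stated condition. Then each $\alpha_F\ve_F$ is an $r$-form, and the norm relations are clear. The cokernel of $(\partial\,|\,\vp)$ surjects onto $\bL_F$, so $E_{F,\chi}$ divides $\ve_F(\vp)_\chi$. By Lemmas \ref{lem Xi}(v) and \ref{lem forms}(ii), the values of $\alpha_F\ve_F$ lie in $\Xi_\Lambda(\cG_F)$. So $\alpha\cdot\ve$ is a $\Lambda$-adic Euler system.

For the converse we fix a $\Lambda$-adic Euler system $\bc=\alpha\cdot\ve$. We first treat characters that satisfy two extra conditions, and then remove these conditions by twisting.

\subsection{A special case}

\begin{proposition}\label{prop zero}
Fix $F$ and $\chi$, and set $\Sigma:=S(F)$, $\bW:=(\bT_F)_\chi$ and $E:=E_{F,\chi}$. Assume that
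\begin{itemize}
\item[(a)] some $\sigma\in N_\infty$ acts on $\bW$ as a scalar $\lambda\in\cO'$ with $\lambda^2\ne1$;
\item[(b)] $H^2(K_v,\bW)[1/p]=0$ for all $v\mid p$.
\end{itemize}
Then $E\cdot\alpha_{F,\chi}\in\Lambda'[1/p]$.
\end{proposition}

\begin{proof}
It suffices to show that $E\alpha_{F,\chi}\in\Lambda'_\fP$ for each height one prime $\fP$ that does not contain $p$. After enlarging $\cO'$ we may assume that $\Lambda'/\fP=\cO'$. By Hypothesis \ref{hyp}(d) we may also assume that $(T_F)_\chi[1/p]$ is a direct sum of absolutely irreducible representations. Set $\bL:=(\bL_F)_\chi$, $M:=\bW/\fP$ and $\LL:=\cO'[1/p]$. Let $\nu$ be the $\Lambda'$-rank of $H^2(G_\Sigma,\bW)$. We fix a second prime $\fP_0$ with $\Lambda'/\fP_0=\cO'$, at which $\bL$ vanishes and $H^2(G_\Sigma,\bW)$ is free. Everything said about $\fP$ in the first three steps also applies to $\fP_0$.

\emph{Step 1: a Selmer complex.} For each tame $v\in\Sigma$ choose a bounded complex $Y_v$ of finite free $\Lambda'$-modules in degrees at most one, with a map to $C^\bullet(K_v,\bW)$ that is bijective on cohomology in these degrees. This is possible because $\Lambda'$ is regular. For $v\mid p$ set $Y_v:=C^\bullet(K_v,\bW)$. Let $\wt C$ be the mapping fibre of
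\[ C^\bullet(G_\Sigma,\bW)\oplus{\bigoplus}_vY_v\to{\bigoplus}_vC^\bullet(K_v,\bW).\]
There are exact triangles
\[ \wt C\to\RG(G_\Sigma,\bW)\to\bL[-2],\qquad \RG_c(G_\Sigma,\bW)\to\wt C\to{\bigoplus}_vY_v.\]
So $\wt C$ is perfect and has no cohomology in degrees above two.

Let $\wt H^i$ be the cohomology of the derived fibre of $\wt C$ at $\fP$. The derived fibre of $\bL[-2]$ lies in degrees one and two and has Euler characteristic zero. So the first triangle shows that $\wt H^i=0$ for $i\ne1,2$, and that $U:=\wt H^1$ injects into $H^1(G_\Sigma,M[1/p])$. By (b), the fibres of the $Y_v$ have no cohomology in degree two. So the second triangle shows that $H^2_c(G_\Sigma,M[1/p])$ surjects onto $\wt H^2$. It identifies the dual $U'$ of $\wt H^2$ with the space of classes in $H^1(G_\Sigma,M^\dagger[1/p])$ that are orthogonal, at each $v$, to the image of $H^1(Y_v\otimes\LL)$.

The localisations of classes in $U$ lie in these images. So cup products on $U\times U'$ are locally trivial in $H^2(G_\Sigma,\LL(1))$. They are therefore zero, since the class group is finite. The spaces $U$ and $U'$ decompose according to the irreducible summands $M_i$ of $M[1/p]$, and $\dim U_i-\dim U_i'=r(M_i)$. This is positive by (\ref{eq pos}).

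The group $N_\infty$ has trivial image in $\Gamma$, and ampleness is preserved when further variables are added. So Proposition \ref{prop generic} gives $\tau_1,\dots,\tau_m\in N_\infty$, acting on $\bW$ as $\lambda$, such that $\sum t_ah_{\tau_a}$ is ample for both $\fP$ and $\fP_0$. For each $n$ choose a set $Q_n$ of $m$ primes $q_{n,a}$ of level $n$ such that $\Fr_{q_{n,a}}$ tends to $\tau_a$ as $n\to\infty$.

\emph{Step 2: patching.} The places in $\Sigma$ have trivial decomposition group in $\Delta_n$. So we can form the Selmer complex $\wt C_n$ of $\bW[\Delta_n]$ over $G_{\Sigma\cup Q_n}$, with local conditions $Y_v[\Delta_n]$ at $\Sigma$ and no condition at $Q_n$. It is perfect over $\Lambda'[\Delta_n]$, and there is an exact sequence
\begin{equation}\label{eq seq} 0\to H^2(\wt C_n)\to\cok(\partial_n)_\chi\to\bL[\Delta_n]\to0.\end{equation}
Inflation gives a map $\iota_n:\wt C\to\wt C_n/(t)$. Its cone is the sum over $q\in Q_n$ of the two-term complexes given by $1-\Fr_q$ on $\bW(-1)$. Hence the minimal models of the $\wt C_n$ have bounded size. We replace $\wt C$ and the $\wt C_n$ by minimal models, and the $\iota_n$ by maps of complexes.

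Each finite quotient of $\Lambda'[[t]]$ is a quotient of $\Lambda'[\Delta_n]$ for all large $n$. So every sequence of elements of the rings $\Lambda'[\Delta_n]$ has a $\cU$-limit in the compact ring $\Lambda'[[t]]$. Taking limits of matrices gives a complex $\wt C_\infty$ over $\Lambda'[[t]]$ and a map $\iota_\infty:\wt C\to\wt C_\infty/(t)$. The endomorphisms $1-\Fr_{q_{n,a}}$ of $M(-1)$ tend to $1-\lambda\ne0$. So a fixed power of $p$ is null-homotopic on the cone of $\iota_n$ modulo $\fP$ for all large $n$. This persists in the limit, and so $\iota_\infty$ is a quasi-isomorphism on fibres at $\fP$.

Let $B$ now be the localisation of $\Lambda'[[t]]$ at $(\fP,t)$. It is a regular local ring. By what we have just shown, a minimal model of $B\otimes\wt C_\infty$ is a $\dim U\times\dim U'$ matrix $D$.

\emph{Step 3: the linear term of $D$ modulo $\fP$.} Take a class in $H^1(\wt C/\fP)$, with underlying cocycle $x:G_\Sigma\to M$, and fix $a$. After multiplying the class by a fixed power of $p$, we have $x(\Fr_{q_{n,a}})=(\Fr_{q_{n,a}}-1)b_n$ with $b_n\in M$ for all large $n$. Lemma \ref{lem formula} gives classes $\beta_n\in H^2_c(G_\Sigma,M/p^n)$.

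The local parts of the differential of the Selmer complex do not involve $t$. So, by (\ref{eq bock}) and Lemma \ref{lem formula}(i), the Bockstein map of $\wt C_n/\fP$ in the direction $t_a$ sends $\iota_n(x)$ to the image of $-\beta_n$ under $\iota_n$, modulo $p^n$. Let $\beta\in H^2_c(G_\Sigma,M)$ be the $\cU$-limit of the $\beta_n$. Then the Bockstein map of $\wt C_\infty/\fP$ sends $\iota_\infty(x)$ to the image of $-\beta$. Any $y\in U'$ can be scaled so that $x\cup y=dz$ holds with integral cochains. Lemma \ref{lem formula}(ii) then shows that $\beta$ pairs with $y$ to give $\pm h_{\tau_a}(x,y)$.

Thus $D$ modulo $\fP$ has zero constant term and linear term $\pm\sum t_ah_{\tau_a}$. By (\ref{eq ample}), the maximal minors of $D$ have no common non-unit factor modulo $\fP$, and hence none in $B$.

\emph{Step 4: division.} For matrices $\vp$ over $\cO[\cG_F]$ we set
\[ e_\vp:=\lim\det(\partial_n\,|\,\vp)_\chi,\qquad c_\vp:=\lim\bc_{F^{(n)}}(\vp)_\chi\qquad\text{in }\Lambda'[[t]].\]
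The matrices $\vp_\chi$ are Zariski dense and $p$ is a unit of $B$. So the ideal $\fJ$ of $B$ generated by the $e_\vp$ is the ideal of maximal minors of $\lim(\partial_n)_\chi$. The sequence (\ref{eq seq}) gives
\[ \Fit(\bL)\cdot\Fit(H^2(\wt C_n))\subseteq\Fit(\cok(\partial_n)_\chi),\]
and in the limit this becomes
\begin{equation}\label{eq incl} E\cdot\Fit_B(\cok D)\subseteq\fJ.\end{equation}
In particular $\fJ\ne0$. By (\ref{eq cross}) there is then an element $X$ of the fraction field of $B$ with $c_\vp=Xe_\vp$ for all $\vp$. By (\ref{eq incl}) we have $EX\cdot\Fit_B(\cok D)\subseteq B$. Step 3 and unique factorisation now give $EX\in B$.

\emph{Step 5: comparison with $\alpha$.} The constant term of $(\partial_n\,|\,\vp)_\chi$ has corank at least $\nu$ over $\Lambda'$. So its determinant lies in $(t)^\nu$. On the other hand, the analogue of (\ref{eq incl}) at $\fP_0$, where $E$ is a unit and $\dim U'=\nu$, shows that $e_\vp\notin(t)^{\nu+1}$ for some $\vp$. We fix such a $\vp$.

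The element $\alpha_{F^{(n)},\chi}$ of $R'[\Delta_n]$ has augmentation $\alpha_{F,\chi}$. Hence
\[ \bc_{F^{(n)}}(\vp)_\chi\equiv\alpha_{F,\chi}\cdot\det(\partial_n\,|\,\vp)_\chi\pmod{(t)^{\nu+1}}.\]
For each $j$, multiplication by $\alpha_{F,\chi}$ is continuous on $R'/p^j=(\cO'/p^j)((\gamma-1))$. So we can pass to the limit, and $c_\vp\equiv\alpha_{F,\chi}e_\vp$ modulo $(t)^{\nu+1}$ in $R'[[t]]$. Now compare terms of degree $\nu$ in $Ec_\vp=(EX)e_\vp$. This shows that $E\alpha_{F,\chi}$ is the constant term of $EX$, which lies in $\Lambda'_\fP$.
\end{proof}

\subsection{The general case}

Let $F$ and $\chi$ be arbitrary, and set $\bW:=(\bT_F)_\chi$ and $E:=E_{F,\chi}$. We recover $\chi$ from its twists by characters of large order, an idea that we take from \cite{BBDS}.

Fix a large integer $a$ and a prime $q_0\notin S(F)$ whose norm is congruent to $1$ modulo $p^a$. Since $p$ is odd, the Grunwald--Wang theorem \cite[Ch.~IX, \S2]{NSW} gives a cyclic extension $L/K$ of degree $p^a$ in which $q_0$ is totally ramified, the tame places of $S(F)$ split completely and the $p$-adic places are inert. Then $\cG_{FL}=\cG_F\times\Delta$, with $\Delta:=\Gal(L/K)$. For a character $\psi$ of $\Delta$ let $F_\psi$ be the extension of $F$ that it cuts out.

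We claim that there is an integer $b$, independent of $a$, such that $(F_\psi,\chi\psi)$ satisfies the conditions of Proposition \ref{prop zero} whenever $\psi$ has order greater than $p^b$.

Condition (b) can fail at $v$ only if the restriction of $\psi$ to the absolute Galois group of $K_vK_\infty$ belongs to a finite set of characters determined by $\bW$. The extension $K_vK_\infty/K_v$ has finite residue degree, and $v$ is inert in $L$. So this bounds the order of $\psi$.

For condition (a), let $L'$ be the field cut out by $\bW$ and $\mu_{p^\infty}$, and define $J_\infty$ with respect to $S(F_\psi)$. It suffices to find $\sigma\in G_{L'J_\infty}$ with $\psi(\sigma)\ne1$, because $\psi$ has odd order. If there is none, then $\psi$ induces a $G_K$-invariant character of $\Gal(L'J_\infty/L')$. By Kummer theory, $G_K$ acts on this group through the cyclotomic character. So the restriction of $\psi$ to $G_{L'}$ is killed by $|\mu_{p^\infty}(K)|$. Since $q_0$ is unramified in $L'$ and totally ramified in $L$, this restriction has the same order as $\psi$. The claim follows.

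The character $\psi$ is trivial at the tame places of $S(F)$. At each place of $S(F_\psi)\setminus S(F)$ it is ramified while $\bW$ is not, so the local $H^2$ of the twist is killed by a power of $p$. Hence $E_{F_\psi,\chi\psi}$ equals $E$ up to a unit.

Now consider $E\cdot\alpha_{FL,\chi}$ as an element of $R'[\Delta]=R'[Z]/(Z^{p^a}-1)$, and set
\[ f(Z):=(Z^{p^a}-1)/(Z^{p^b}-1).\]
By Proposition \ref{prop zero}, its value at each root of $f$ lies in $\overline{\QQ}_p\otimes_{\cO'}\Lambda'$. By interpolation and (\ref{eq R}), its remainder modulo $f$ has coefficients in $\Lambda'$. Setting $Z=1$ gives
\[ E\cdot\alpha_{F,\chi}\in\Lambda'+p^{a-b}R'.\]
Since $a$ is arbitrary, (\ref{eq R}) implies that $E\alpha_{F,\chi}\in\Lambda'$. Theorem \ref{thm A} is now proved. \qed

\section{The proof of Theorem \ref{thm B}}\label{sec selmer}

Write $\bc=\alpha\cdot\ve$, set $\Sigma:=S(F)$ and $\bA:=\bA_F$, and fix a presentation $\partial$ for $F$. By Lemma \ref{lem forms}(ii) and Proposition \ref{prop pass}, each element of $I(c_F)$ is the image under $\gamma\mapsto1$ of
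\[ \bc_F(\vp)=\alpha_F\cdot\Nrd(Y),\qquad Y:=(\partial\,|\,\vp),\]
for some matrix $\vp$ over $\bA$.

\subsection{Annihilation}

\subsubsection{}
Let $w\in\fd(G)$ and $\bX:=\ker(H^2(G_\Sigma,\bT_F)\to\bL_F)$. We first show that $w\cdot\bc_F(\vp)$ annihilates $\bX$. We use adjoint matrices, following Nickel \cite{Ni} and Johnston and Nickel \cite{JN}. Write $\Nrd(Y-Z)=\sum_ib_iZ^i$ for a variable $Z$, so that $b_i\in\Xi_\Lambda(G)$, and set
\[ Y^*:=-{\sum}_{i\ge1}b_iY^{i-1}.\]
By the Cayley--Hamilton theorem each $Y_\chi^*$ is the adjugate of $Y_\chi$, and $Y^*Y=\Nrd(Y)$.

Let $\mathbf{N}$ be the kernel of the composite surjection $\bA^{d+r}\to\bA^d\to H^2(G_\Sigma,\bT_F)\to\bL_F$, where the first map is projection to the first $d$ coordinates. It contains the rows of $Y$ and surjects onto $\bX$. Take $u\in\mathbf{N}$.

Over the principal ideal domain $\Lambda'[1/p]$, the module $\mathbf{N}_\chi[1/p]$ is the row space of a square matrix $C$ whose determinant is $E_{F,\chi}$ up to a unit. We can write $Y_\chi=Y'C$ and $u_\chi=u'C$. Then
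\[ u_\chi Y_\chi^*=u'C\cdot{\rm adj}(C)\,{\rm adj}(Y')=\det(C)\cdot u'\,{\rm adj}(Y').\]
By Theorem \ref{thm A}(ii), all $\chi$-components of $u^*:=w\alpha_F\cdot uY^*$ are therefore defined over $\Lambda'[1/p]$. By Theorem \ref{thm A}(i), each $w\alpha_Fb_i$ lies in $w\cdot\Xi_R(G)\subseteq R[G]$, so $u^*\in R[G]^{d+r}$. Lemma \ref{lem Xi}(v) now gives $u^*\in\bA^{d+r}$. Since $u^*Y=w\bc_F(\vp)\cdot u$, the projection of $w\bc_F(\vp)\cdot u$ to $\bA^d$ is $u^*\partial$. Its image in $\bX$ is thus zero, as claimed.

\subsubsection{}
To deduce (i) we show that $\Sel_F^\vee$ is a subquotient of $\bX/(\gamma-1)$. Set $\bD:=\bT_F^\vee(1)$ and $D:=T_F^\vee(1)$, so that $D$ is the kernel of the surjective map $\gamma-1$ on $\bD$. Let $H^i_p$ denote the cohomology of $G_\Sigma$ with supports at the $p$-adic places. Global duality identifies $H^2(G_\Sigma,\bT_F)^\vee$ with $H^1_c(G_\Sigma,\bD)$, and $\bL_F^\vee$ with the sum of the tame groups $H^0(K_v,\bD)$. Hence
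\[ \bX^\vee=\ker\Bigl(H^1_p(\bD)\to{\bigoplus}_{v\in\Sigma\ \text{tame}}H^1(K_v,\bD)\Bigr).\]
Since $H^0_p(\bD)=0$, the group $H^1_p(D)$ injects into $H^1_p(\bD)$.

At a tame place $v$ the unramified subgroup of $H^1(K_v,\bD)$ is zero. Indeed, it is dual to the kernel of $1-\Fr_v$ on the inertia coinvariants of $\bT_F(-1)$. These have the form $\Lambda\otimes_\cO M$ with $M$ finitely generated over $\cO$, so they embed in $R\otimes_\cO M$, where $1-\Fr_v$ is invertible.

By Shapiro's lemma $\Sel_F$ is a subgroup of $H^1(G_\Sigma,D)$. Its preimage in $H^1_p(D)$ surjects onto it and, by the above, injects into the part of $\bX^\vee$ that is killed by $\gamma-1$. This proves Theorem \ref{thm B}(i).

\subsection{Fitting invariants and characteristic ideals}

\subsubsection{}
By definition, $\Fit^0_{\cO[G]}(L_F)$ is generated over $\xi(\cO[G])$ by the elements $\Nrd(C)$, where $C$ is a square matrix whose cokernel surjects onto $L_F$. Fix such a matrix, of size $s$. By Nakayama's lemma the surjection $\cO[G]^s\to L_F$ lifts to a surjection $\bA^s\to\bL_F$. The kernel of the lift maps onto the kernel of the original map. So $C$ lifts to a matrix $\mathbf{C}$ over $\bA$ whose cokernel surjects onto $\bL_F$.

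Then $E_{F,\chi}$ divides $\det(\mathbf{C}_\chi)$ for each $\chi$. Theorem \ref{thm A} and Lemma \ref{lem Xi}(v) give $\Nrd(\mathbf{C})\alpha_F\in\Xi_\Lambda(G)$, and hence
\[ \Nrd(\mathbf{C})\cdot\bc_F(\vp)\in\Xi_\Lambda(G)\cdot\Nrd(Y).\]
We now set $\gamma=1$. The cokernel of the image of $Y$ surjects onto $H^2(G_\Sigma,T_F)$, so its reduced norm lies in the Fitting invariant of this module. This proves (ii).

\subsubsection{}
If $\bc_{F,\chi}\ne0$, then $\ve_{F,\chi}\ne0$, and so $\bH^2(\chi)=\cok(\partial_\chi)$ is torsion. Whenever this module is torsion, the argument of Lemma \ref{lem forms}(ii) shows that $\ind(\ve_{F,\chi})$ is generated by the greatest common divisor of the maximal minors of $\partial_\chi$. Therefore
\[ \ind(\bc_{F,\chi})=\alpha_{F,\chi}\cdot\ch(\bH^2(\chi))=\alpha_{F,\chi}E_{F,\chi}\cdot\ch(\bX(\chi)).\]
Claim (iii) now follows from Theorem \ref{thm A}(ii).

Under the hypotheses of (iv), the same formula for $K$ shows that $\alpha_K\in\Lambda^\times$. By Lemma \ref{lem cong}, the reduction of $\alpha_{F,\chi}$ modulo $\pi'$ is a unit of $k'[[\Gamma]]$. The reduction of $E_{F,\chi}$ is non-zero because $\bL_F$ is finitely generated over $\cO$. So the elements $\alpha_{F,\chi}E_{F,\chi}$ and $E_{F,\chi}$ of $\Lambda'$ both have $\mu$-invariant zero, and they have the same $\lambda$-invariant. If $E_{F,\chi}$ is a unit, then so is $\alpha_{F,\chi}$. This proves (iv), and with it Theorem \ref{thm B}. \qed

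\end{document}
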